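\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{MainResult}{Main Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{mechanism}{Mechanism}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}

\title{Truthful Score Calibration without Convex Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Isotonic Mechanism calibrates noisy review scores with rankings supplied by the owners of the items, such as the authors of papers. It is truthful when utility is convex in the scores, an assumption that fails for an author who simply wants her papers accepted. We remove this assumption and determine the statistical cost of doing so. For $n$ commonly owned items with Gaussian review noise of known variance, the smallest worst-case mean squared error of a mechanism that is truthful for \emph{every nondecreasing utility} is $n^{-2/5}$, up to a polylogarithmic factor. The corresponding rate under convex utility is $n^{-2/3}$. Our mechanism is exactly truthful and runs in polynomial time. It rests on a rearrangement inequality which shows that a ranking can be tested locally without creating an incentive to lie. We also give a simple mechanism that is truthful under all bounded exchangeable noise and attains the rate $(\log n/n)^{1/3}$ under independent noise of known variance. Both mechanisms extend to arbitrary overlapping ownership, with truthful reporting a dominant strategy.
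\end{abstract}

\section{Introduction}

Large machine learning conferences judge each submission from a handful of noisy reviews, and independent committees often reach different decisions \cite{cortes}. Authors know a good deal about the relative quality of their own papers. The Isotonic Mechanism of Su \cite{su21,su26} puts this knowledge to use. It asks an author to rank her $n$ papers and projects the review scores onto the set of vectors that respect her ranking. With Gaussian noise and bounded true scores, this reduces the total squared error from order $n$ to order $n^{1/3}$ \cite{zhang02,su26}. The mechanism has been extended to exponential families by Yan, Su and Fan \cite{yan}, and to overlapping ownership by Guo, Su, Wu and Xu \cite{guo}.

These truthfulness guarantees require the author's utility to be \emph{convex} in the scores. The outcome that matters most, acceptance, is a threshold, and an author facing a threshold can profit by ranking a strong paper last so that it lifts her weaker ones \cite{zss}. Guo et al.\ \cite{guo} find that empirical acceptance curves are not globally convex and leave such utilities to future work. Wen et al.\ \cite{wen} regard convexity as the main obstacle to adoption. The same manipulation is prominent in the discussion of the ICML ranking experiment, whose authors propose to use calibrated scores mainly for directing attention rather than for deciding acceptance \cite{rejoinder}. This raises the following question.
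\begin{quote}
\emph{How accurately can scores be calibrated from owners' rankings if all we know about the owners is that they prefer higher scores?}
\end{quote}

Earlier work avoids convexity by changing the task. Zhang, Schoenebeck and Su \cite{zss} review papers sequentially and output acceptance decisions. Wen et al.\ \cite{wen} allow any nondecreasing utility when only an author's top score counts. Truthfulness for all monotone utilities has also been studied in peer prediction \cite{chen}, where the incentive is a separate payment. For estimating all $n$ scores, one option is to make the owner indifferent, as in aligned delegation \cite{frankel}: compute a list of values from the \emph{unordered} review scores and let her distribute them among her items. This is uncoupled isotonic regression, whose minimax mean squared error is of order $(\log\log n/\log n)^2$ \cite{rw}. To our knowledge, no polynomial rate was known to be compatible with general monotone utilities.

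We first show that a polynomial rate is possible, by a small change to isotonic regression.

\begin{MainResult}
Giving each item the highest score it has in a confidence set around the isotonic fit is truthful for every nondecreasing utility and all bounded exchangeable noise. Under independent noise of known variance, the total squared error is $O(n^{2/3}(\log n)^{1/3})$.
\end{MainResult}

This result appears in Section~\ref{sec:simple}. A lie that pools good and bad items inflates the residuals, which shrinks the confidence set and lowers the scores. Our central result identifies how far any such approach can go.

\begin{MainResult}
Under Gaussian noise of known variance and completely overlapping ownership, the minimax total squared error of mechanisms that are truthful for every nondecreasing utility is $n^{3/5}$, up to a polylogarithmic factor.
\end{MainResult}

The lower bound is in Section~\ref{sec:lower} and the matching mechanism is in Section~\ref{sec:opt}. Convexity is therefore unnecessary for polynomially accurate calibration, but it has a definite value: without it the exponent rises from $1/3$ to $3/5$ (Table~\ref{tab}).

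\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Method & Truthful for & Total squared error\\
\midrule
Isotonic Mechanism \cite{su21,su26} & convex nondecreasing utilities & $\Theta(n^{1/3})$\\
Uncoupled regression \cite{rw} & all utilities, by indifference & $\Theta(n(\log\log n/\log n)^2)$\\
Mechanism~\ref{m1} (Theorem~\ref{thm:simple}) & all nondecreasing utilities & $O(n^{2/3}(\log n)^{1/3})$\\
Mechanism~\ref{m2} (Theorem~\ref{thm:opt}) & all nondecreasing utilities & $O(n^{3/5}(\log n)^{8})$\\
Any mechanism (Theorem~\ref{thm:lower}) & all nondecreasing utilities & $\Omega(n^{3/5})$\\
\bottomrule
\end{tabular}
\caption{Worst-case error for $n$ items with true scores in $[0,1]$. The noise is bounded in the third row and Gaussian in the others.}
\label{tab}
\end{table}

To reach the optimal rate, a mechanism must inspect the residuals closely near each threshold and only lightly elsewhere. This invites the owner to hide irregularities where the inspection is light. Our main technical contribution is a rearrangement inequality with position-dependent weights (Theorem~\ref{thm:rearr}), which shows that a cheap long-range penalty removes this incentive entirely. Unweighted inequalities of this kind are classical \cite{gr,ab}, and one step of our proof is a discrete form of the calibration argument for phase transitions \cite{modica}.

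We borrow several other ideas. Confidence bands for monotone curves are well studied \cite{duembgen}. Dughmi et al.\ \cite{dughmi} introduced Bernoulli factories into mechanism design to keep sampling error from spoiling incentives. Our simulation step plays the same role, using unbiased estimation of an exponential series \cite{beskos} and rejection sampling between statistical models \cite{lbp}. Mixing in a strictly truthful mechanism to obtain exact truthfulness follows Nissim, Smorodinsky and Tennenholtz \cite{nst}. The lower bound combines the incentive constraint with Assouad's method and a standard $\chi^2$ computation \cite{ingster}.

Finally, the partition idea of \cite{guo} carries both mechanisms to every ownership structure.

\begin{MainResult}
For any overlapping ownership and any partition of the items into commonly owned blocks $S_1,\dots,S_K$, there is a mechanism under which truthful reporting is a dominant strategy for all nondecreasing utilities. Under Gaussian noise its total squared error is at most $\sum_k|S_k|^{3/5}$, up to a polylogarithmic factor.
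\end{MainResult}

\section{Problem Formulation}

We use the model of \cite{guo}. There are $n$ items and $m$ owners, and owner $j$ owns the set $\mathcal I^j\subseteq[n]$. Ownership is \emph{completely overlapping} if $\mathcal I^j=[n]$ for all $j$, which includes the case of a single owner. Item $i$ has a ground-truth score $R_i\in[0,1]$ and a raw review score $y_i=R_i+z_i$. Before the reviews are realized, each owner reports a ranking of her items, best first. A possibly randomized mechanism maps the reports and $y$ to adjusted scores $\hat R\in\RR^n$. A ranking is \emph{true} if $R$ is nonincreasing along it, so there may be several true rankings.

\begin{assumption}[Informed Owners]\label{a1}
Each owner knows a true ranking of her items.
\end{assumption}

\begin{assumption}[Exchangeable Noise]\label{a2}
The law of $z$ is invariant under permutations of its coordinates.
\end{assumption}

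\begin{assumption}[Monotone Utility]\label{a3}
Owner $j$ maximizes the expectation of $\sum_{i\in\mathcal I^j}U^j(\hat R_i)$, where $U^j$ is nondecreasing and unknown to the designer.
\end{assumption}

These are the assumptions of \cite{guo} with convexity deleted. Assumption~\ref{a3} covers the number of accepted papers, $U(x)=\mathbf 1\{x>t\}$, as well as tiered and S-shaped rewards. For the sharp rate we strengthen Assumption~\ref{a2}.

\begin{assumption}[Gaussian Noise]\label{a4}
$z\sim\cN(0,\sigma^2I_n)$ for a known constant $\sigma>0$.
\end{assumption}

We call a mechanism \emph{truthful} if, for every $R$, every bounded nondecreasing $U^j$ and all reports of the other owners, each true ranking maximizes owner $j$'s expected utility. Our mechanisms output scores in $[0,1]$, so boundedness is no restriction for them. The \emph{risk} of a mechanism is the supremum of $\E\|\hat R-R\|^2$ over $R\in[0,1]^n$ and profiles of true rankings.

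Under completely overlapping ownership, both of our mechanisms take the following form. One owner is drawn at random, independently of the reports, and her ranking $\pi$ is used. From the reordered scores $y^\pi=(y_{\pi(1)},\dots,y_{\pi(n)})$ the mechanism computes \emph{position scores} $F_1,\dots,F_n$ and sets $\hat R_{\pi(k)}=F_k$. We write $r_a=R_{\pi(a)}$ for the ground-truth scores in the reported order, and $r^*$ for their nonincreasing rearrangement. Under Assumption~\ref{a2} the law of $F$ depends on $(R,\pi)$ only through $r$. Truthfulness thus means that $r^*$ is the best arrangement of $r$.

Logarithms are natural, and $\phi$ and $\Phi$ are the standard normal density and distribution function. Constants, including those hidden in $\lesssim$, depend only on $\sigma$ or on the bound for the noise.

\section{A Confidence-Set Mechanism for Completely Overlapping Ownership}\label{sec:simple}

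We start with the manipulation that has to be deterred.

\begin{example}[Pooling under a Threshold Utility, cf.\ \cite{zss}]
Let $y=R=(0.9,0.4,0.4)$ and $U(x)=\mathbf 1\{x>0.5\}$. With the true ranking, isotonic regression returns $R$ and one item is accepted. If the best item is ranked last, all three scores become $17/30$ and all three items are accepted.
\end{example}

The lie leaves a trace, because the residual sum of squares rises from $0$ to $1/6$. Isotonic regression discards this information, and our first mechanism uses it.

\subsection{Truthfulness under Exchangeable Noise}

Suppose that $|z_i|\le z_{\max}$ almost surely, as is natural on a rating scale.

\begin{mechanism}[Confidence-Set Mechanism]\label{m1}
The parameters are $z_{\max}$ and $\sigma$.
\begin{enumerate}
\item Set $\rho=n\sigma^2+z_{\max}^2\sqrt{n\log n}$. Draw an exponential variable $\xi$ with mean $\omega=2(1+2z_{\max})^2$.
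\item Let $\mathcal C=\{u\in[0,1]^n:\ u_1\ge\dots\ge u_n,\ \|y^\pi-u\|^2\le\rho+\xi\}$.
\item Return $F_k=\max_{u\in\mathcal C}u_k$ for each $k$, or $F=0$ if $\mathcal C$ is empty.
\end{enumerate}
\end{mechanism}

\begin{theorem}\label{thm:simple}
Suppose ownership is completely overlapping and $|z_i|\le z_{\max}$ for all $i$.
\begin{enumerate}
\item Under Assumptions~\ref{a1}--\ref{a3}, Mechanism~\ref{m1} is truthful, whatever the value of the parameter $\sigma$.
\item If the $z_i$ are independent with mean $0$ and variance $\sigma^2$, and $n\ge2$, its risk is at most $Cn^{2/3}(\log n)^{1/3}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:simple}. It shows that correcting any adjacent inversion improves every $F_k$ in first-order stochastic dominance. A wrong value of $\sigma$ therefore harms accuracy but not incentives. Some knowledge of the noise is unavoidable for accuracy.

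\begin{remark}[The Noise Level Must Be Known]\label{rem}
Suppose a mechanism is truthful and has risk at most $\eta n$ both when $z=0$ and when the $z_i$ are independent and uniform on $\{\pm1/4\}$. In the second case with $R\equiv1/2$, the index ranking is true, and at most $64\eta n$ adjusted scores are at or below $3/8$ in expectation. In the first case, let the $R_i$ be independent and uniform on $\{1/4,3/4\}$. Reporting the index ranking then produces exactly the same data. By truthfulness, the true ranking also leaves at most $64\eta n$ scores at or below $3/8$ in expectation. Hence $\eta n\ge(n/2-64\eta n)/64$, that is, $\eta\ge1/256$.
\end{remark}

\subsection{The Cost of Dropping Convexity}\label{sec:lower}

Pooling can be hidden even when the noise is known. Suppose about $\varepsilon n$ items lie within $\varepsilon$ of a threshold. Shuffling them raises their variance by about $\varepsilon^2$, which is undetectable if $\varepsilon^2\sqrt{\varepsilon n}\lesssim1$, that is, if $\varepsilon\lesssim n^{-1/5}$. A truthful mechanism must grant an honest owner whatever she could obtain by shuffling, and this holds at every threshold at once.

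\begin{theorem}[Lower Bound]\label{thm:lower}
Under Assumption~\ref{a4} and completely overlapping ownership with any number of owners, every truthful mechanism has risk at least $c\,\sigma^{8/5}n^{3/5}$ for $n\ge n_0(\sigma)$. Here $c>0$ is an absolute constant.
\end{theorem}

The proof, in Appendix~\ref{app:lower}, uses only threshold utilities and places no restriction on the form of the mechanism.

\section{Attaining the Optimal Risk via Localization}\label{sec:opt}

Mechanism~\ref{m1} relies on one residual sum of squares, which carries the noise of all $n$ items. To match Theorem~\ref{thm:lower} we need tests that concentrate on the items near a given threshold.

\subsection{A Weighted Rearrangement Inequality}

Extend $r\in[0,1]^n$ to all integer positions by setting $r_a=1$ for $a\le0$ and $r_a=0$ for $a>n$. Fix integers $\ell,h\ge1$. For $-\ell\le i\le n$, \emph{window} $i$ consists of the positions $i+1,\dots,i+\ell$. Its mean and variance, and the long-range penalty $G$, are
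\[
\mu_i=\frac1\ell\sum_{a=i+1}^{i+\ell}r_a,\qquad
v_i=\frac1\ell\sum_{a=i+1}^{i+\ell}(r_a-\mu_i)^2,\qquad
G=\frac1h\sum_{a<b\le a+h}(r_a-r_b)^2 .
\]

\begin{theorem}[Weighted Rearrangement Inequality]\label{thm:rearr}
Let $h\ge4\ell$ be even. For $-\ell\le i\le n$, let $f_i\in C^2[0,1]$ and $w_i\in\RR$. Put $\theta_i=2w_i-f_i''$, and for $i>-\ell$ put $d_i=\|\theta_i-\theta_{i-1}\|_\infty$. Suppose that
\begin{enumerate}
\item[(i)] $f_i'(s)$ is nondecreasing in $i$ for every $s\in[0,1]$;
\item[(ii)] $\theta_i\ge0$ for every $i$;
\item[(iii)] $W\ge2h\max_id_i$ and $W\ge(16\ell/h)\sum_id_i$.
\end{enumerate}
Then the function
\begin{equation}\label{eq:T}
T(r)=\sum_{i=-\ell}^{n}\big[f_i(\mu_i)+w_iv_i\big]+WG
\end{equation}
satisfies $T(r)\ge T(r^*)$ for every $r\in[0,1]^n$.
\end{theorem}

The proof is in Appendix~\ref{app:rearr}. Think of $T$ as a penalty. The term $f_i(\mu_i)$ charges for a low window mean, and $w_iv_i$ deters pooling inside the window. Unequal weights let the owner save by moving a drop in her scores to a lightly weighted position. Condition (iii) ensures that $WG$ takes the saving back. What matters for accuracy is that $W$ can be far smaller than $\max_iw_i$.

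\subsection{The Certificate Mechanism}

We now assume Gaussian noise and $n\ge n_0(\sigma)$. For smaller $n$ the mechanism returns the raw scores clipped to $[0,1]$. The global parameters are
\[
\Delta=n^{3/5},\quad J=\lceil10\log n\rceil,\quad \Lambda=(\log n)^4,\quad h=2\lceil\Delta\rceil,\quad \bar\sigma^2=J'\sigma^2,\quad W=48(\bar\sigma^2+1).
\]
A \emph{scale} is a power of two $\delta\in[n^{-1/5},1]$. With $n_{\rm sc}$ the number of scales, $J'=(2J+1)(3n_{\rm sc}+1)$, so $\bar\sigma^2\lesssim\log^2n$. At scale $\delta$ we use
\[
\ell=\lceil\bar\sigma^2/\delta^2\rceil,\qquad B=\lceil\Delta/\delta\rceil,\qquad \mathcal X_\delta=\{\delta,2\delta,\dots,1\},\qquad H_x(\mu)=\E(x-\mu+\delta\zeta)_+,
\]
where $\zeta\sim\cN(0,1)$. For large $n$ we have $4\ell\le h$ and $\ell\le B$.

\medskip\noindent\textbf{Basic quantities.}
For $c=0,1,\dots$ with $i_c:=cB-\ell\le n$, \emph{cell} $c$ has the weights $\lambda_c(i)=(1-|i-i_c|/B)_+$. For each scale, each cell and each $x\in\mathcal X_\delta$, define
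\[
Y_{c,x}=\sum_{i=-\ell}^n\lambda_c(i)H_x(\mu_i),\qquad Z_c=\sum_{i=-\ell}^n\lambda_c(i)v_i .
\]
These quantities and $G$ are functions of the unobserved vector $r$. Ordinary estimates of them have errors whose law depends on $r$, which the owner could exploit. The next lemma removes this dependence.

\begin{lemma}[Simulation]\label{lem:sim}
From $y^\pi$ one can generate variables $\tilde Y_{c,x},\tilde Z_c,\tilde G$, for all scales together, with the following property. For every $r\in[0,1]^n$, their joint law is within total variation distance $n^{-9}$ of that of independent variables
\begin{equation}\label{eq:ideal}
\tilde Y_{c,x}\sim\cN(Y_{c,x},\Lambda^2B/\delta),\qquad \tilde Z_c\sim\cN(Z_c,\Lambda^2B),\qquad \tilde G\sim\cN(G,\Lambda^2n).
\end{equation}
\end{lemma}

The explicit procedure is given in Appendix~\ref{app:sim}.

\medskip\noindent\textbf{Certificates.}
A \emph{certificate} $\tau$ consists of a scale $\delta$, a threshold $t\in\mathcal X_\delta$, a number $q\ge1$ of cells, and powers of two $D_0\ge\dots\ge D_{q-1}\ge1$ with $t+(D_0-1)\delta\le1$. Informally, it claims that the scores in cell $c<q$ exceed $t$ by about $D_c\delta$. Cells with a larger margin have their variance inspected more lightly. The \emph{penalty} of $\tau$ is
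\begin{equation}\label{eq:Ttau}
T_\tau=\sum_{c<q}\frac1{D_c}\Big(\sum_{e=0}^{D_c-1}Y_{c,t+e\delta}+\frac{Z_c}{\delta}\Big)+WG .
\end{equation}
Let $\tilde T_\tau$ be the same expression in the simulated variables. With $q_D=|\{c<q:D_c=D\}|$, the \emph{noise allowance} of $\tau$ is
\[
\mathcal E_\tau=\Lambda\log n\,\Big[W\sqrt n+\sum_D\sqrt{Bq_D}\Big(\frac1{\sqrt\delta}+\frac1{D\delta}\Big)\Big].
\]

\begin{mechanism}[Certificate Mechanism]\label{m2}
With probability $1-1/n$, run the \emph{main branch}:
\begin{enumerate}
\item Generate the variables of Lemma~\ref{lem:sim}.
\item For each scale $\delta$ and each $t\in\mathcal X_\delta$, maximize over the certificates with this scale and threshold:
\[
\hat N_\delta(t)=\max\Big\{0,\ \max_\tau\big[i_{q-1}-(\tilde T_\tau+\mathcal E_\tau)/\delta\big]\Big\}.
\]
\item Return $F_k=\max\big(\{0\}\cup\{t-\delta:\hat N_\delta(t)\ge k\}\big)$ for each $k$.
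\end{enumerate}
With probability $1/n$, run the \emph{lottery branch}: draw $\zeta\sim\cN(0,1)$ and return $F=(1,\dots,1)$ if $\sum_a(n-a)y_{\pi(a)}+n^2\zeta>0$, and $F=0$ otherwise.
\end{mechanism}

The number $\hat N_\delta(t)$ is a lower confidence bound for the number of items above $t-\delta$. The cells that share a value of $D$ form an interval, and the objective in Step 2 is a sum over these intervals. Dynamic programming therefore computes it in polynomial time.

\begin{theorem}[Optimal Risk]\label{thm:opt}
Under Assumptions~\ref{a1}, \ref{a3} and \ref{a4} and completely overlapping ownership, Mechanism~\ref{m2} is truthful and has risk at most $Cn^{3/5}\log^8(2n)$.

Moreover, for $n\ge n_0(\sigma)$, a true ranking is optimal for every utility $\mathrm U(\hat R)$ that is symmetric and coordinatewise nondecreasing, additive or not. If $\mathrm U(1,\dots,1)>\mathrm U(0,\dots,0)$, every untrue ranking is strictly worse for an owner who is drawn with positive probability.
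\end{theorem}

The proof is in Appendix~\ref{app:opt}. By Theorem~\ref{thm:rearr}, the true ranking minimizes all penalties $T_\tau$ simultaneously, so under \eqref{eq:ideal} it maximizes all position scores simultaneously. The lottery branch absorbs the simulation error.

\subsection{Partially Overlapping Ownership}

Following \cite{guo}, fix a partition of $[n]$ into blocks $S_1,\dots,S_K$, each contained in some $\mathcal I^j$. Their greedy algorithm produces one. For each block, draw one of the owners who own all of it, and apply Mechanism~\ref{m1} or \ref{m2} to the block with her ranking restricted to it. This draw replaces the averaging over co-owners in \cite{guo}, whose analysis uses convexity.

\begin{corollary}
For every ownership structure, the resulting mechanism is truthful under the noise conditions of Theorem~\ref{thm:simple}(1) or Theorem~\ref{thm:opt}, respectively. With Mechanism~\ref{m1}, under the conditions of Theorem~\ref{thm:simple}(2), its risk is at most $C\sum_k|S_k|^{2/3}\log^{1/3}(2|S_k|)$. With Mechanism~\ref{m2} its risk is at most $C\sum_k|S_k|^{3/5}\log^8(2|S_k|)$.
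\end{corollary}

\begin{proof}
Condition on the draws. An owner's report affects only the blocks for which she was drawn. She owns these blocks entirely, and no other report affects them. Her utility is additive over blocks, and a true ranking is optimal in each one. The risks add over blocks.
\end{proof}

\section{Conclusion and Additional Discussion}

Owners' rankings can calibrate scores at a polynomial rate without any assumption on the shape of a monotone utility, and the optimal mean squared error is $n^{-2/5}$ up to logarithms. We close with the limits of these results.

\medskip\noindent\textbf{Noise Structures.}
Both the accuracy and the truthfulness of Mechanism~\ref{m2} use Gaussian noise of known variance. Mechanism~\ref{m1} needs only exchangeability and boundedness for truthfulness, but its guarantee is weaker. We do not know whether the exponent $3/5$ can be attained by a mechanism that is truthful under all bounded exchangeable noise. We have not tried to optimize the logarithmic factor.

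\medskip\noindent\textbf{Owners' Utilities.}
As in \cite{guo}, an owner treats her items symmetrically. An author who favors one paper for reasons unrelated to its quality is outside the model, and so are side payments between co-owners.

\medskip\noindent\textbf{Overlapping Ownership.}
The lower bound concerns dominant strategies under completely overlapping ownership. We do not claim that partitioning is optimal for other structures.

\medskip\noindent\textbf{Practical Implementation.}
Our risk bounds are asymptotic in the block size, and the constants of Mechanism~\ref{m2} make it unsuitable for the portfolios seen at conferences today. Mechanism~\ref{m1} is truthful for every $n$ and requires only $n$ convex programs, but its scores are biased upward and we have not evaluated it empirically. Finding the best truthful rule for small portfolios is a natural next step.

\appendix

\section{Proof of Theorem~\ref{thm:simple}}\label{app:simple}

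\textbf{Truthfulness.}
Fix $k$ and $t\in(0,1]$, and let $\mathcal K$ be the set of nonincreasing $u\in[0,1]^n$ with $u_k\ge t$. Then
\[
\Pr[F_k\ge t\mid y]=\varphi\Big(\rho-\min_{u\in\mathcal K}\|y^\pi-u\|^2\Big),\qquad \varphi(x)=\min\{1,e^{x/\omega}\}.
\]
Fix a position $a<n$. Write the entries of $y^\pi$ at positions $a$ and $a+1$ as $\bar y+s$ and $\bar y-s$, and hold $\bar y$ and all other entries fixed. We have $|s|\le s_0:=(1+2z_{\max})/2$, and $\omega=8s_0^2$. The argument of $\varphi$ equals $g(s)=\psi(s)-2s^2$, where $\psi$ is a maximum of affine functions with slopes $2(u_a-u_{a+1})\ge0$. So $\psi$ is convex and nondecreasing.

We claim that the odd function $A(s)=\varphi(g(s))-\varphi(g(-s))$ is nondecreasing on $[-s_0,s_0]$. It is Lipschitz there. Setting $\varphi'(0)=0$, for almost every $s\in[0,s_0]$ we have
\[
A'(s)=\varphi'(g(s))\,(\psi'(s)-4s)+\varphi'(g(-s))\,(\psi'(-s)+4s).
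\]
If $g(s)\ge0$, the first term vanishes and $A'(s)\ge0$. Otherwise, convexity gives $0\le g(s)-g(-s)\le2s\psi'(s)$, so $\varphi'(g(-s))\ge\varphi'(g(s))(1-2s\psi'(s)/\omega)$. Therefore
\[
A'(s)\ge\varphi'(g(s))\,\psi'(s)\,(1-8s^2/\omega)\ge0 ,
\]
which proves the claim.

Now let items $i$ and $i'$, with $R_i\ge R_{i'}$, occupy the two positions. Condition on the unordered pair $\{z_i,z_{i'}\}$ and on the remaining noise, which fixes $\bar y$. Put $\alpha=(R_i-R_{i'})/2\ge0$ and $\beta=|z_i-z_{i'}|/2$. By exchangeability, placing $i$ first rather than second changes the conditional probability of $F_k\ge t$ by
\[
\tfrac12\big[A(\alpha+\beta)+A(\alpha-\beta)\big]=\tfrac12\big[A(\beta+\alpha)-A(\beta-\alpha)\big]\ge0 .
\]
Any ranking can be turned into any given true ranking by such swaps. So under a true ranking each $F_k$ stochastically dominates its value under any other ranking, and $\E\sum_kU(F_k)$ is maximal.

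\medskip\noindent\textbf{Risk.}
Relabel the items so that $\pi$ is the identity and $R=r^*$. By Hoeffding's inequality, with probability $1-O(1/n)$,
\[
\big|\|z\|^2-n\sigma^2\big|\le z_{\max}^2\sqrt{n\log n},\qquad \max_a\Big|\sum_{b\le a}z_b\Big|\le2z_{\max}\sqrt{n\log n},\qquad \xi\le\omega\log n .
\]
On this event $R\in\mathcal C$, so $F_k\ge R_k$. Summation by parts bounds $|\langle z,u\rangle|$ by the largest partial sum of $z$ in absolute value, for every nonincreasing $u\in[0,1]^n$. Hence every $u\in\mathcal C$ satisfies
\[
\|u-R\|^2=\|y-u\|^2-\|z\|^2+2\langle z,u-R\rangle\le\Gamma:=C\sqrt{n\log n}.
\]
Fix $\delta\in(0,1]$ and split $[0,1]$ into at most $3/\delta$ intervals of length at most $\delta/2$. If $F_k>R_k+\delta$, some $u\in\mathcal C$ has $u_a>R_a+\delta/2$ for every $a\le k$ with $R_a$ in the same interval as $R_k$. So $k$ is among the first $4\Gamma/\delta^2$ indices of its interval, and there are at most $12\Gamma/\delta^3$ such $k$. Thus
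\[
\|F-R\|^2\le\int_0^12\delta\min\{n,12\Gamma/\delta^3\}\,d\delta\lesssim n^{1/3}\Gamma^{2/3}.
\]
The complementary event contributes $O(1)$ to the risk. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $M=\lceil(n/\sigma^4)^{1/5}\rceil$, $\varepsilon=1/(4M)$ and $k=\lfloor n/M\rfloor$. For large $n$ we have $k\ge M$. Form $M$ groups of $k$ items, and give the fewer than $M$ remaining items the score $0$. Group $g$ has center $t_g=(4g-2)\varepsilon$ and an independent fair bit $x_g$. If $x_g=0$, all its scores equal $t_g$. If $x_g=1$, they are independent and uniform on $\{t_g-\varepsilon,t_g+\varepsilon\}$. Truthful owners break ties by item index. Define
\[
N_g(u)=|\{i:u_i>t_g-\varepsilon/2\}|,\qquad e_g=N_g(\hat R)-N_g(R).
\]

\medskip\noindent\textbf{Each count must be inaccurate.}
Fix $g$. Let $P_0$ and $P_1$ be the laws under truthful reporting given $x_g=0$ and $x_g=1$. Let $Q$ be the law given $x_g=1$ when every owner instead lists group $g$ in index order and reports truthfully otherwise. Give all owners the utility $N_g(\hat R)$. Switching them to the truth one at a time shows that $\E_{P_1}N_g(\hat R)\ge\E_QN_g(\hat R)$.

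The mechanism's inputs under $Q$ and $P_0$ differ only in the raw scores of group $g$, which are independent of the other inputs. They are i.i.d.\ $\cN(t_g,\sigma^2)$ under $P_0$, and i.i.d.\ from the equal mixture of $\cN(t_g\pm\varepsilon,\sigma^2)$ under $Q$. The likelihood ratio of the inputs therefore has second moment
\[
\cosh(\varepsilon^2/\sigma^2)^k\le\exp\big(k\varepsilon^4/(2\sigma^4)\big)\le2
\]
under $P_0$. Let $A=k(M-g)$ be the number of items in higher groups. Under $P_0$ we have $N_g(R)=A+k$, while $\E_{P_1}N_g(R)=A+k/2$. By Cauchy--Schwarz,
\[
A+k/2+\E_{P_1}e_g\ \ge\ \E_QN_g(\hat R)\ \ge\ A+k-\big(2\E_{P_0}e_g^2\big)^{1/2}.
\]
Hence $k/2\le\sqrt3\,(\E_{P_0}e_g^2+\E_{P_1}e_g^2)^{1/2}$, and so $\E e_g^2\ge k^2/24$ under the prior.

\medskip\noindent\textbf{From counts to squared error.}
Say that item $i$ \emph{crosses} $g$ if exactly one of $R_i$ and $\hat R_i$ exceeds $t_g-\varepsilon/2$. At least $|e_g|$ items cross $g$. The distance $d_{ig}=|R_i-t_g+\varepsilon/2|$ is always at least $\varepsilon/2$, and for $d\ge\varepsilon/2$ at most $6kd/\varepsilon$ items have $d_{ig}\le d$. The $j$-th smallest of these distances is thus at least $\varepsilon j/(6k)$, and
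\[
\sum_{i\text{ crosses }g}d_{ig}\ge\frac{\varepsilon e_g^2}{12k}.
\]
On the other hand, item $i$ crosses at most $3|\hat R_i-R_i|/\varepsilon$ thresholds, each with $d_{ig}\le|\hat R_i-R_i|$. Summing over $g$ gives $\|\hat R-R\|^2\ge\varepsilon^2\sum_ge_g^2/(36k)$. The risk is therefore at least $\varepsilon^2Mk/864$, which is of order $n/M^2\asymp\sigma^{8/5}n^{3/5}$. \qed

\section{Proof of Theorem~\ref{thm:rearr}}\label{app:rearr}

We argue one level at a time. Fix $s\in(0,1)$ and call a position $a\in\mathbb Z$ \emph{high} if $r_a>s$. Let $p$ be the number of high positions in $[n]$, so that the high positions of $r^*$ are those with $a\le p$. Let $u_i$ and $u_i^*$ be the numbers of high positions in window $i$ for $r$ and $r^*$. A pair $(a,b)$ is \emph{close} if $a<b\le a+h$. Define
\begin{gather*}
X_s=\sum_i|u_i-u_i^*|,\qquad \gamma_s=s-r^*_{p+\ell}\ge0,\\
I_s=|\{(a,b)\text{ close}:\ a\text{ is not high and }b\text{ is high}\}|.
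\end{gather*}
Lemma~\ref{lem:hook} shows that displacement forces close inversions, and Lemma~\ref{lem:G} shows that $G$ charges for them.

\begin{lemma}\label{lem:hook}
$I_s\ge\min\{X_s/2,\ h^2/16\}$.
\end{lemma}

\begin{proof}
List the positions that are not high as $a_1<a_2<\cdots$, and the high positions as $b_1>b_2>\cdots$. The set $\mathcal Y=\{(x,y):a_x<b_y\}$ is finite and downward closed. Put $k=h/2$. For each point of $\mathcal Y\cap[k]^2$, choose a maximal element $(x,y)$ of $\mathcal Y$ congruent to it modulo $k$ in both coordinates. Maximality gives $a_{x+k}>b_y$ and $b_{y+k}<a_x$. So at most $k-1$ positions of each kind lie strictly between $a_x$ and $b_y$, and $(a_x,b_y)$ is close. Distinct points give distinct pairs, hence $I_s\ge|\mathcal Y\cap[k]^2|$.

Let $M$ be the number of positions in $[p]$ that are not high. These are $a_1,\dots,a_M$, and the high positions beyond $p$ are $b_1,\dots,b_M$. Thus $[M]^2\subseteq\mathcal Y$. If $M>k/2$, then $I_s\ge k^2/4=h^2/16$.

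Suppose $M\le k/2$. For $j\le M$ put $\alpha_j=p-a_j$ and $\beta_j=b_j-p-1$. Exactly $j+\alpha_j$ high positions follow $a_j$, and exactly $j+\beta_j$ positions that are not high precede $b_j$. So $\mathcal Y$ contains the points $(j,y)$ with $j\le y\le j+\alpha_j$ and the points $(x,j)$ with $j<x\le j+\beta_j$. These sets are disjoint for different $j$, and $j+\ell\le k$. Therefore
\[
I_s\ge\sum_{j\le M}\big(1+\min\{\alpha_j,\ell\}+\min\{\beta_j,\ell\}\big)\ge\sum_{j\le M}\min\{b_j-a_j,\ell\}.
\]
Exchanging the labels of $a_j$ and $b_j$ for all $j\le M$ yields the high set of $r^*$. Each exchange changes at most $2\min\{b_j-a_j,\ell\}$ window counts, by one each. So the last sum is at least $X_s/2$.
\end{proof}

\begin{lemma}\label{lem:G}
$G(r)-G(r^*)\ge h^{-1}\int_0^1\gamma_sI_s\,ds$.
\end{lemma}

\begin{proof}
For $0<s'<s$, call a position \emph{low} if $r_a\le s'$, and \emph{middle} if it is neither low nor high. Let $g$ be the number of middle positions. Let $\mathrm{cut}(r)$ be the number of close pairs made of one high and one low position. Then
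\[
G(r)=\frac2h\iint_{0<s'<s<1}\mathrm{cut}(r)\,ds'\,ds .
\]
If $r^*_{p+\ell}<s'<s$, then $g<\ell\le h/4$. It thus suffices to show that $\mathrm{cut}(r)\ge\mathrm{cut}(r^*)$ always, and that $\mathrm{cut}(r)\ge\mathrm{cut}(r^*)+I_s/2$ when $g\le h/4$.

We use a telescoping identity. If a binary sequence $(\chi_a)$ equals $1$ far to the left and $0$ far to the right, then $\sum_a(\chi_a-\chi_{a+d})=d$. So at distance $d$, the pairs with values $(1,0)$ outnumber those with values $(0,1)$ by exactly $d$.

For the first claim, $\mathrm{cut}(r^*)$ is $0$ if $g\ge h$ and $\binom{h-g+1}2$ otherwise. Delete the middle positions from $r$. By the identity, the resulting sequence has at least $\binom{h-g+1}2$ high--low pairs at distance at most $h-g$. All of them were close before the deletion.

For the second claim, the identity shows that exactly $\binom{h+1}2+I_s$ close pairs $(a,b)$ have $a$ high and $b$ not high. Let $c_0<\dots<c_{g-1}$ be the middle positions, and let $n_j$ count the positions that are not high among the $h$ positions preceding $c_j$. Removing the pairs in which $b$ is middle gives
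\[
\mathrm{cut}(r)\ge\binom{h+1}2+I_s-\sum_{j<g}(h-n_j).
\]
For $r^*$ this is an equality, with no inversions and $n_j=j$. Hence
\[
\mathrm{cut}(r)-\mathrm{cut}(r^*)\ge I_s-\sum_{j<g}(j-n_j).
\]
Suppose $e=j-n_j>0$. Then at least $e$ positions before $c_j-h$ are not high, and we consider the last $e$ such positions. For each of them, the next $h$ positions all precede $c_j$, and at most $e-1+n_j<g$ of these are not high. So $I_s\ge e(h-g)$. It follows that $\sum_j(j-n_j)\le gI_s/(h-g)\le I_s/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rearr}]
Put $\psi_i(x)=w_ix^2-f_i(x)$, so that $\psi_i''=\theta_i$. Then
\[
f_i(\mu_i)+w_iv_i=\frac1\ell\sum_{a=i+1}^{i+\ell}f_i(r_a)+Q_i(r),\qquad Q_i(r)=\frac1\ell\sum_{a=i+1}^{i+\ell}\psi_i(r_a)-\psi_i(\mu_i).
\]
The first terms sum to a constant plus $\sum_{a=1}^n\bar f_a(r_a)$, where $\bar f_a=\ell^{-1}\sum_{i=a-\ell}^{a-1}f_i$. By (i), $\bar f_a'$ is nondecreasing in $a$. Correcting an adjacent inversion therefore does not increase this sum, and $r^*$ minimizes it.

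It remains to treat $\sum_iQ_i+WG$. Let $\mu_i(s)$ be the mean of $\min\{r_a,s\}$ over window $i$. Differentiating $Q_i$ along the truncations $\min\{r,s\}$, and noting that it vanishes at $s=0$, gives
\[
Q_i(r)=\int_0^1Q_{i,s}(r)\,ds,\qquad Q_{i,s}(r)=\frac{u_i}\ell\int_{\mu_i(s)}^s\theta_i(x)\,dx .
\]
Fix $s$. For $0\le u\le\ell$ define
\[
\bar\mu_u=\frac1\ell\Big(us+\sum_{j=1}^{\ell-u}r^*_{p+j}\Big),\qquad
\kappa_i(u)=\frac u\ell\int_{\bar\mu_u}^s\theta_i(x)\,dx,\qquad
K_i(u)=\sum_{u'=0}^{u}\kappa_i(u').
\]
The $\ell-u_i$ entries of window $i$ that are not high sum to at most the $\ell-u_i$ largest such entries of the whole sequence. So $\mu_i(s)\le\bar\mu_{u_i}$. By (ii), and because $|u_{i+1}-u_i|\le1$,
\[
Q_{i,s}(r)\ge\kappa_i(u_i)\ge K_i(u_i)-K_i(u_{i+1})\qquad(-\ell\le i<n).
\]
Both inequalities are equalities for $r^*$. Indeed, $u_i^*$ either drops by one or stays at $\ell$ or $0$, and $\kappa_i(\ell)=\kappa_i(0)=0$. For every arrangement, $u_{-\ell}=\ell$, $u_n=0$ and $Q_{n,s}=0$. Summation by parts now gives
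\[
\sum_i\big[Q_{i,s}(r)-Q_{i,s}(r^*)\big]\ge\sum_{i=-\ell+1}^{n-1}\big[(K_i-K_{i-1})(u_i)-(K_i-K_{i-1})(u_i^*)\big].
\]
Since $0\le s-\bar\mu_u\le\gamma_s$, we have $|\kappa_i(u)-\kappa_{i-1}(u)|\le\gamma_sd_i$. The right side is thus at least $-\gamma_s\sum_id_i|u_i-u_i^*|$. By (iii) and Lemma~\ref{lem:hook},
\[
\sum_id_i|u_i-u_i^*|\le\min\Big\{X_s\max_id_i,\ \ell\sum_id_i\Big\}\le\frac Wh\min\Big\{\frac{X_s}2,\frac{h^2}{16}\Big\}\le\frac WhI_s .
\]
Integrating over $s$ and applying Lemma~\ref{lem:G} completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:sim}}\label{app:sim}

We first convert accurate unbiased estimates of a vector into one Gaussian observation of it.

\begin{lemma}\label{lem:factory}
Let $X_0,\dots,X_{2J}\in\RR^d$ be i.i.d.\ with unknown mean $\nu$, and suppose that
\[
\big(\E\|X_0-\nu\|^{4J}\big)^{1/(4J)}\le\eta:=\frac1{100\sqrt J}.
\]
From these vectors one can generate a vector whose law is within total variation distance $3\cdot4^{-J}$ of $\cN(\nu,I_d)$.
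\end{lemma}

\begin{proof}
Draw independent $\zeta,\zeta'\sim\cN(0,I_d)$. For $1\le j\le J$ let
\[
A_j=\langle\zeta,X_{2j-1}-X_0\rangle-\tfrac12\langle X_{2j-1}-X_0,X_{2j}-X_0\rangle ,
\]
and let $A_j'$ be $A_j$ clipped to $[-1/4,1/4]$. Put $\varrho(\zeta)=1+\sum_{j=1}^JA_1'\cdots A_j'/j!$, so that $|\varrho-1|<1/2$. Output $X_0+\zeta$ with probability $\varrho(\zeta)-1/2$, and $X_0+\zeta'$ otherwise. Given all the $X_j$, the output has density $1+\varrho-\E_\zeta\varrho$ with respect to $\cN(X_0,I_d)$.

Given $(X_0,\zeta)$, the $A_j$ are i.i.d.\ with mean $\alpha=\langle\zeta,\nu-X_0\rangle-\frac12\|\nu-X_0\|^2$. The function $e^\alpha$ is the density of $\cN(\nu,I_d)$ with respect to $\cN(X_0,I_d)$. Let $\alpha'=\E[A_1'\mid X_0,\zeta]$. Then $\E[\varrho\mid X_0,\zeta]=\sum_{j=0}^J\alpha'^j/j!$, which is within $4^{-J}$ of $e^{\alpha'}$. The total variation error given $X_0$ is therefore at most $4^{-J}+\E_\zeta|e^{\alpha'}-e^\alpha|$.

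We have $\|A_1\|_{L^{2J}}\le2\eta\sqrt{2J}+2\eta^2\le1/16$. Hence
\[
\E(\alpha'-\alpha)^2\le\E\big[A_1^2\mathbf 1\{|A_1|>1/4\}\big]\le4^{2J-2}16^{-2J}=4^{-2J-2}.
\]
Also $|e^{\alpha'}-e^\alpha|\le(2+e^\alpha)|\alpha'-\alpha|$, and $\E_\zeta(2+e^\alpha)^2\le16$ when $\|X_0-\nu\|\le1$. By Cauchy--Schwarz, this event contributes at most $4^{-J}$ to the expectation of $|e^{\alpha'}-e^\alpha|$. Its complement has probability at most $\eta^{4J}\le4^{-J}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
Draw independent $\zeta_1,\dots,\zeta_{J'}\sim\cN(0,I_n)$ with average $\bar\zeta$. The vectors $y^\pi+\bar\sigma(\zeta_e-\bar\zeta)$, $1\le e\le J'$, are jointly Gaussian and uncorrelated. They are therefore independent, each with law $\cN(r,\bar\sigma^2I_n)$. Extend each of these \emph{copies} to the padded positions by adding fresh $\cN(0,\bar\sigma^2)$ noise to the known values. Reserve $2J+1$ copies for $G$, and $2J+1$ for each pair of a scale and a residue class of cells modulo $3$. A cell involves at most $3B$ consecutive positions, so different cells in one class involve disjoint positions.

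From one copy $y'$ we form unbiased estimates as follows. The mean $\bar y_i'$ of window $i$ has law $\cN(\mu_i,\bar\sigma^2/\ell)$, and $\bar\sigma^2/\ell\le\delta^2$. So
\[
\E_\zeta\Big(x-\bar y_i'+\sqrt{\delta^2-\bar\sigma^2/\ell}\;\zeta\Big)_+
\]
is unbiased for $H_x(\mu_i)$ and is $1$-Lipschitz in $\bar y_i'$. The resulting estimate of $Y_{c,x}$ is $\sqrt{3B}$-Lipschitz in $y'$. By Gaussian concentration its error has $L^{4J}$ norm $O(\bar\sigma\sqrt{JB})$.

Each of $Z_c$ and $G$ is a quadratic form $r^\top Ar$ with $\|A\|_{\rm op}\le4$, in dimension $d\le3B$ and $d\le3n$ respectively. The estimate $y'^\top Ay'-\bar\sigma^2\operatorname{tr}A$ is unbiased, and its error has $L^2$ norm $O((\bar\sigma+\bar\sigma^2)\sqrt d)$. For a polynomial of degree two in Gaussian variables, hypercontractivity gives $\|\cdot\|_{L^p}\le(p-1)\|\cdot\|_{L^2}$ for $p\ge2$. So the $L^{4J}$ norm of the error is $O(\sqrt d\log^3n)$.

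For each cell, divide the $1/\delta$ quantities $Y_{c,x}$ and the quantity $Z_c$ by their standard deviations in \eqref{eq:ideal}, and collect them in a vector. Treat $G$ in the same way. By the bounds above, the Euclidean estimation error of each vector has $L^{4J}$ norm $O(1/\log n)$, which is below $1/(100\sqrt J)$ for large $n$. Apply Lemma~\ref{lem:factory} to each vector and undo the scaling. There are at most $n$ applications, and they use independent data. The total error is at most $3n4^{-J}\le n^{-9}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

For $n<n_0(\sigma)$ the reports are ignored and the risk is at most $n_0$, so let $n\ge n_0(\sigma)$. The \emph{ideal mechanism} is the main branch run with variables that have exactly the law \eqref{eq:ideal}.

\subsection{Truthfulness of the Ideal Mechanism}

Fix a certificate $\tau$. For $c<q$ put
\[
f^{(c)}=\frac1{D_c}\sum_{e=0}^{D_c-1}H_{t+e\delta},\qquad w^{(c)}=\frac1{D_c\delta},
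\]
and set both to zero for $c\ge q$. Then \eqref{eq:Ttau} has the form \eqref{eq:T}, where $(f_i,w_i)$ interpolates linearly between the values $(f^{(c)},w^{(c)})$ at the points $i=i_c$. We check the conditions of Theorem~\ref{thm:rearr}.

The derivative $H_x'(\mu)=-\Phi((x-\mu)/\delta)$ is negative and decreasing in $x$. Since $D_c$ is nonincreasing, the derivative of $f^{(c)}$ is nondecreasing in $c$, which gives (i).

Next, $H_x''(\mu)=\phi((x-\mu)/\delta)/\delta$, and $\sum_{e\in\mathbb Z}\phi(e+u)\le1+\phi(0)<2$ for all $u$. Hence $2w^{(c)}-(f^{(c)})''$ takes values in $[0,2/(D_c\delta)]$, which gives (ii).

It also follows that $\max_id_i\le2/(\delta B)\le2/\Delta$. Each change from a value $D'$ to a smaller value $D$ adds at most $2/(D\delta)$ to $\sum_id_i$, and the final drop to zero adds at most $2/\delta$. So $\sum_id_i\le6/\delta$. Since $2\Delta\le h\le4\Delta$ and $\ell/\delta\le(\bar\sigma^2+1)\Delta$, our choice of $W$ satisfies (iii).

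Thus $T_\tau(r)\ge T_\tau(r^*)$ for all $\tau$. Couple the two arrangements by using the same additive errors in \eqref{eq:ideal}. Then every $\tilde T_\tau$ is at most as large under $r^*$ as under $r$. So every $\hat N_\delta(t)$, and hence every $F_k$, is at least as large under $r^*$.

\subsection{Exact Truthfulness}

Let $\mathrm U$ be symmetric and coordinatewise nondecreasing. We may assume $\mathrm U(0,\dots,0)=0$ and $\mathrm U(1,\dots,1)=1$, since $\mathrm U$ is constant on $[0,1]^n$ if these two values agree. Let $V(r)=\E\,\mathrm U(F)$ in the main branch, and put $\eta=n^{-4}$. By the coupling above and Lemma~\ref{lem:sim},
\begin{equation}\label{eq:approx}
V(r)\le V(r^*)+\eta^2\qquad\text{for all }r\in[0,1]^n .
\end{equation}
The function $V$ is the convolution of a $[0,1]$-valued function with $\cN(0,\sigma^2I_n)$, so $\|\nabla^2V\|_{\rm op}\le2/\sigma^2$. Let $e_a$ be the $a$-th unit vector, and define
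\[
P_a=\sum_{b\le a}(r_b^*-r_b)\ge0,\qquad P=\sum_{a<n}P_a .
\]
Then $r-r^*=-\sum_{a<n}P_a(e_a-e_{a+1})$. We claim that
\begin{equation}\label{eq:rel}
V(r)-V(r^*)\le C\sqrt n\,\eta P .
\end{equation}

If $P\ge\eta$, this follows from \eqref{eq:approx}. Suppose $P<\eta$, and consider $a$ with $P_a>0$. The first $a$ entries of $r$ are then not a set of $a$ largest entries, so $r_a^*-r_{a+1}^*\le P_a<\eta$. The vector $r'=(1-\eta)r^*+\eta(e_1+\dots+e_a)$ is nonincreasing, lies in $[0,1]^n$, and has gap $\kappa=r_a'-r_{a+1}'\in[\eta,2\eta]$. Apply \eqref{eq:approx} to $r'$ with entries $a$ and $a+1$ swapped. Taylor's theorem gives
\[
(\partial_a-\partial_{a+1})V(r')\ge-\eta^2/\kappa-2\kappa/\sigma^2\ge-C\eta .
\]
Since $\|r'-r^*\|\le\sqrt n\,\eta$, we obtain $(\partial_a-\partial_{a+1})V(r^*)\ge-C\sqrt n\,\eta$. A Taylor expansion at $r^*$, with $\|r-r^*\|^2\le4P^2\le4\eta P$, now proves \eqref{eq:rel}.

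In the lottery branch the expected utility is $\Phi(S(r)/s_n)$, where
\[
S(r)=\sum_a(n-a)r_a\in[0,n^2],\qquad s_n^2=n^4+\sigma^2\sum_a(n-a)^2\le(1+\sigma^2)n^4 .
\]
Since $S(r^*)-S(r)=P$, the arrangement $r$ loses at least $\phi(1)P/s_n$ in this branch. Its total gain over $r^*$ is therefore at most $(Cn^{-7/2}-cn^{-3})P$, with $c>0$ depending only on $\sigma$. For large $n$ this is negative unless $P=0$, that is, unless $r=r^*$.

\subsection{Risk}

The lottery branch and the simulation error each add at most $1$ to the risk. It thus suffices to analyze the ideal mechanism with $r=r^*$. Let $N(x)=|\{i:R_i>x\}|$ and $L=2\sqrt{\log n}$.

The error $\tilde T_\tau-T_\tau$ is a sum of centered Gaussian terms. One comes from $\tilde G$. For each $D$, one comes from the $\tilde Y$'s and one from the $\tilde Z$'s, summed over an interval of $q_D$ cells. Their standard deviations are at most $\Lambda W\sqrt n$, $\Lambda\sqrt{Bq_D/\delta}$ and $\Lambda\sqrt{Bq_D}/(D\delta)$. At most $n^3$ distinct terms occur over all certificates. So with probability at least $1-1/n$,
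\[
|\tilde T_\tau-T_\tau|\le\mathcal E_\tau\qquad\text{for all }\tau .
\]
We work on this event, whose complement adds at most $1$ to the risk.

\medskip\noindent\textbf{No score is overestimated.}
If $N(t-\delta)\le i<i_{q-1}$, all entries of window $i$ are at most $t-\delta$, so $f_i(\mu_i)\ge H_t(\mu_i)\ge\delta$. All other terms of $T_\tau$ are nonnegative. Hence $T_\tau\ge\delta\,(i_{q-1}-N(t-\delta))$ for every certificate. This gives $\hat N_\delta(t)\le N(t-\delta)$, and so $F_k\le r_k^*$ for all $k$.

\medskip\noindent\textbf{Good certificates exist.}
Fix $\delta$ and $t\in\mathcal X_\delta$, and put $q=\lfloor N(t+L\delta)/B\rfloor$. If $q\ge1$, define a certificate $\tau(t)$ by letting $D_c$ be the largest power of two with
\[
t+(L+D_c-1)\delta\le r^*_{(c+1)B}\qquad(c<q).
\]
Every window with $\lambda_c(i)>0$ has $\mu_i\ge r^*_{(c+1)B}$, so $f^{(c)}(\mu_i)\le\delta\,\E(\zeta-L)_+\le n^{-2}$. Since $r^*$ is monotone, telescoping gives $\sum_iv_i\le\sum_i(r^*_{i+1}-r^*_{i+\ell})\le\ell$ and $G\le h$. Hence
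\[
T_{\tau(t)}\le1+\ell/\delta+Wh\lesssim\Delta\log^2n .
\]

We bound the allowances on average over $t$, omitting those $t$ for which $q=0$. Let $n_t(D)$ be the number of scores in the interval $(t,\,t+(L+2D)\delta)$. By the maximality of $D_c$, the score $r^*_{(c+1)B}$ lies in this interval whenever $D_c=D$. So $Bq_D\le B+n_t(D)$. Moreover $\sum_tn_t(D)\le(L+2D+1)n$. Cauchy--Schwarz gives
\[
\sum_t\sqrt{Bq_D}\le\frac1{\sqrt\delta}\Big(\frac B\delta+(L+2D+1)n\Big)^{1/2}\lesssim\frac{\sqrt B}\delta+\sqrt{\frac{LDn}\delta}\lesssim\sqrt{LD}\,\Delta .
\]
The last step uses $\delta^{-3}\le\Delta$ and $\sqrt{n/\delta}\le\Delta$, both of which follow from $\delta\ge n^{-1/5}$. We apply this bound to the terms $\sqrt{Bq_D}/(D\delta)$ of the allowance. For each of the $O(\log n)$ terms $\sqrt{Bq_D/\delta}$ we use $Bq_D\le n$. Together with $W\sqrt n\lesssim\Delta$, this yields
\[
\sum_t\mathcal E_{\tau(t)}\lesssim\Lambda\log n\cdot\frac\Delta\delta\big(1+\log n+\sqrt L\big)\lesssim\frac{\Delta\log^6n}\delta .
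\]
If $q\ge1$, then
\[
N(t+L\delta)-\hat N_\delta(t)\le2B+\ell+\big(T_{\tau(t)}+2\mathcal E_{\tau(t)}\big)/\delta ,
\]
and if $q=0$ the left side is less than $B$. Summing over the $1/\delta$ thresholds,
\begin{equation}\label{eq:count}
\sum_{t\in\mathcal X_\delta}\big|\{k:\hat N_\delta(t)<k\le N(t+L\delta)\}\big|\lesssim\frac{\Delta\log^6n}{\delta^2}.
\end{equation}

\medskip\noindent\textbf{Summing over scales.}
Suppose $r_k^*-F_k>(L+2)\delta$. Let $t$ be the largest multiple of $\delta$ with $t+L\delta<r_k^*$. Then $t-\delta>F_k\ge0$, so $t\in\mathcal X_\delta$ and $\hat N_\delta(t)<k\le N(t+L\delta)$. The number of such $k$ is therefore bounded by \eqref{eq:count}. All errors lie in $[0,1]$, and the smallest scale is below $2n^{-1/5}$. Grouping the errors dyadically gives
\[
\sum_k(r_k^*-F_k)^2\lesssim L^2n^{3/5}+\sum_\delta L^2\delta^2\cdot\frac{\Delta\log^6n}{\delta^2}\lesssim n^{3/5}\log^8n .
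\]
This completes the proof. \qed

\end{document}
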